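# The long neck principle without the spin assumption

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove two long neck theorems for oriented manifolds of any dimension $n\ge3$, with no spin hypothesis. The first has exactly the constants of the spin theorem of Cecchini–Zeidler and Shi. It applies when the singular values of $df$ sum to at most $n$. This includes all distance-decreasing maps and all area-decreasing maps with Lipschitz constant at most $n-1$. The second allows any Lipschitz constant, provided the area dilation is correspondingly small, and its neck length $\pi/n$ is optimal.

## 1. Introduction

Throughout, $(M^n,g)$ is compact, connected and oriented, $n\ge3$, and $f:M\to S^n$ is smooth and locally constant near $\partial M$. Put $K=\operatorname{supp}df$, which we may assume nonempty. If $\lambda_1\ge\lambda_2\ge\dots$ are the singular values of $df$, write
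$$\|df\|=\lambda_1,\qquad \|\Lambda^2df\|=\lambda_1\lambda_2,\qquad \|df\|_1=\textstyle\sum_i\lambda_i .$$
The map is *area-decreasing* if $\|\Lambda^2df\|\le1$. The mean curvature $H$ is the sum of the principal curvatures for the outward normal $\nu$, so the unit ball has $H=n-1$.

### Previous results

The best known answer to Gromov's long neck problem [G2] is the following. It refines a theorem of Cecchini [C], and is due to Cecchini–Zeidler [CZ] for even $n$ (stated there with $\sigma=1$) and to Shi [S] for odd $n$.

> Let $M$ be **spin**, let $f$ be area-decreasing, and let $\operatorname{scal}\ge n(n-1)$ on $K$. Suppose that for some $\sigma>0$ and $0<l<\pi/(\sigma n)$,
> $$\operatorname{scal}\ge\sigma^2n(n-1)\text{ on }M\setminus K,\quad H\ge-(n-1)\sigma\tan\tfrac{\sigma nl}2,\quad \operatorname{dist}(K,\partial M)\ge l.\tag{N}$$
> Then $\deg f=0$.

The extensions to other targets, initial data sets and foliations [L, F] also need a spin condition.

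Without spin, Gromov [G1, §3] showed that $\operatorname{scal}\ge n(n-1)$ and $\deg f\neq0$ force $\operatorname{Lip}f\ge c/\sqrt n$. Wang–Wang–Xie–Zhu [W] recently proved Llarull's theorem for distance-decreasing maps on closed non-spin manifolds, together with a trace-norm scalar–mean curvature comparison. They record that the area version is open for $n\ge4$, even on closed manifolds. I know of no earlier non-spin version of the theorem above.

### New results

**Theorem A.** *Suppose $\partial M\ne\emptyset$, (N) holds, and*
$$\operatorname{scal}\ge\tfrac{n-1}{n}\|df\|_1^2\quad\text{on }K.\tag{1}$$
*Then $\deg f=0$.*

Condition (1) holds if $\operatorname{scal}\ge n(n-1)$ on $K$ and $\|df\|_1\le n$. If $f$ is area-decreasing and $1\le\lambda_1\le n-1$, then $\|df\|_1\le\lambda_1+(n-1)/\lambda_1\le n$. The same bound is clear when $\lambda_1\le1$. Hence **the Cecchini–Zeidler–Shi theorem holds without the spin hypothesis, in all dimensions $n\geq 3$, whenever $\operatorname{Lip}f\le n-1$.** Letting $l\to\pi/(\sigma n)$ shows that no condition on $H$ is needed when $\operatorname{dist}(K,\partial M)\ge\pi/(\sigma n)$.

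**Theorem B.** *For each $l>\pi/n$ there is $\varepsilon=\varepsilon(n,l)>0$ with the following property. If $\operatorname{scal}\ge n(n-1)$, $\operatorname{dist}(K,\partial M)\ge l$, and*
$$\sup\|df\|^2\cdot\sup\|\Lambda^2df\|\le\varepsilon,$$
*then $\deg f=0$. For $l<\pi/n$ no such $\varepsilon$ exists.*

In Theorem B the boundary may be empty. It appears to be new even then, since $\|df\|_1$ can be arbitrarily large.

**What is not proved.** I do not remove the spin hypothesis for *all* area-decreasing maps. Theorems A and B therefore do not contain the spin theorem. Their new content is the non-spin case, which occurs for every $n\ge4$.

### Method and credits

We replace the Callias operator by a comparison theorem with a vector-valued potential (Theorem 3), modelled on the spinorial estimates of [CZ, WXY]. It is proved by repeatedly solving a regularized Jang equation, as in Schoen–Yau [SY1]. For other recent uses of prescribed mean curvature in high dimensions, see [U, O, N]. The cylinder and the conformal trace estimate in §5 adapt an idea of [W]. The gauge fixing in §6 is inspired by Uhlenbeck's continuity method [Uh].

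Apart from standard elliptic theory, we use one external result.

**Band inequality** ([G1, §2]). *Let $V^D$ be compact and oriented with $\operatorname{scal}\ge\kappa>0$. Suppose $V$ has a boundary-preserving map of nonzero degree to $T^{D-1}\times[-1,1]$. Then the parts of $\partial V$ over $+1$ and $-1$ are at distance at most $2\pi/\sqrt\kappa$.*

We need this for all $D$. For $D\ge9$ Gromov's proof relies on [SY2]. See also [BZ, N] for recent proofs of width inequalities in all dimensions.

## 2. Weighted curvature and a stretching lemma

For a 1-form $Y$ on $(X^d,g)$ put
$$S(g,Y)=\operatorname{scal}_g-2\operatorname{div}Y-|Y|^2,\qquad H(g,Y)=H+Y(\nu),$$
and $\operatorname{div}_YZ=\operatorname{div}Z+\langle Y,Z\rangle$. Direct computation gives
$$\begin{aligned}S(g,Y+Z)&=S(g,Y)-2\operatorname{div}_YZ-|Z|^2,\\ S(g,Y+2\,d\log\varphi)&=S(g,Y)-4\varphi^{-1}\operatorname{div}_Yd\varphi .\end{aligned}\tag{2}$$
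Under a conformal change,
$$\begin{aligned}e^{2\psi}S(e^{2\psi}g,Y)&=S(g,Y)-2(d-1)\Delta\psi-(d-1)(d-2)|d\psi|^2-2(d-2)\langle Y,d\psi\rangle,\\ e^{\psi}H(e^{2\psi}g,Y)&=H(g,Y)+(d-1)\partial_\nu\psi .\end{aligned}\tag{3}$$
In particular, for $g_1=e^{2\psi}g$ and $Y_1=-(d-1)d\psi$ the second derivatives of $\psi$ cancel:
$$S(g_1,Y_1)=e^{-2\psi}\big(\operatorname{scal}_g-(d-1)|d\psi|_g^2\big),\qquad H(g_1,Y_1)=e^{-\psi}H_g .\tag{4}$$

**Lemma 1.** *If $X$ is closed, there is a function $w$ with $S(g,dw)\ge S(g,Y)$.*

*Proof.* The operator $-4\Delta+2\operatorname{div}Y+|Y|^2$ has quadratic form $\int|2d\varphi-\varphi Y|^2\ge0$. Take its positive first eigenfunction $\varphi$ on each component, set $w=2\log\varphi$, and use (2). ∎

**Lemma 2.** *Let $(X,g)$ be closed, let $Y,\alpha$ be 1-forms, and let $\gamma:I\to\mathbb R$ be an increasing diffeomorphism from an open interval. There are a smooth $u:X\to I$ and a 1-form $\hat Y$ such that, with*
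$$\beta=du+\alpha,\qquad W=\sqrt{1+|\beta|^2},\qquad U=\beta^\sharp/W,\qquad \hat g=g+\beta\otimes\beta,$$
*we have*
$$S(\hat g,\hat Y)\ge S(g,Y)+\gamma(u)^2-2\gamma'(u)\,\alpha(U)-\tfrac12|d\alpha|_g^2.\tag{5}$$
*Moreover $|\beta|_{\hat g}\le1$, $|U|_g\le1$, and $\hat g^{-1}=g^{-1}-U\otimes U$.*

*Proof.* The last sentence is linear algebra. By Lemma 1 we may assume $Y=dw$. We solve
$$\operatorname{div}_YU=\gamma(u).\tag{6}$$

*The curvature identity.* Let $u$ be a solution, and give $X\times\mathbb R$ the metric $G=g+(dt+\beta)^2$. The projection to $(X,g)$ is a Riemannian submersion with geodesic fibres. O'Neill's formula gives $S(G,dw)=S(g,dw)-\frac12|d\alpha|^2$.

The slices $\{t=\text{const}\}$ have induced metric $\hat g$ and lapse $\Theta=1/W$. Their unit normal is $\mathbf n=\Theta\partial_t-U^{\rm hor}$, where $U^{\rm hor}$ is the horizontal lift. Their weighted mean curvature is therefore $\mathcal H=\operatorname{div}_G\mathbf n+dw(\mathbf n)=-\gamma(u)$, and
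$$\mathbf n(\mathcal H)=\gamma'(u)\,du(U)=\gamma'(u)\big(|\beta|^2/W-\alpha(U)\big).\tag{7}$$
Let $\mathrm{II}$ be their second fundamental form and put $\mathcal R=(\operatorname{Ric}_G-\nabla^2_Gw)(\mathbf n,\mathbf n)$. The variation formula for mean curvature and the Gauss equation give
$$\mathbf n(\mathcal H)=-\Theta^{-1}\big(\Delta_{\hat g}\Theta+\langle dw,d\Theta\rangle_{\hat g}\big)-|\mathrm{II}|^2-\mathcal R,\tag{8}$$
$$S(G,dw)=S(\hat g,dw)+2\mathcal R+|\mathrm{II}|^2-\mathcal H^2 .$$
Set $\hat Y=dw+d\log\Theta$. Eliminating $\mathcal R$ and using (2),
$$S(\hat g,\hat Y)=S(G,dw)+|\mathrm{II}|^2+|d\log\Theta|^2_{\hat g}+\mathcal H^2+2\,\mathbf n(\mathcal H).$$
Together with (7), this gives (5).

*Existence.* Replace $\alpha$ by $s\alpha$, $0\le s\le1$, and use the continuity method. For $s=0$ a constant solves (6). The linearization is invertible because $\gamma'>0$.

The equation has the form $a^{ij}(\nabla_i\nabla_ju+s\nabla_i\alpha_j)+Y(U)=\gamma(u)$ with $0<a\le g^{-1}$. Evaluating at the extrema of $u$ gives $|\gamma(u)|\le C$. Thus $u$ stays in a compact subinterval of $I$, where $\gamma'\ge c>0$.

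The map $(x,t)\mapsto(x,t+u(x))$ is an isometry from $G$ to $g+(dt+s\alpha)^2$, so $|\mathcal R|\le C$ independently of $u$. At a minimum of $\Theta$, (7) and (8) give $\gamma'(u)(W-1-|\alpha|)\le C$. This bounds $|du|$. The De Giorgi–Nash and Schauder estimates complete the argument. ∎

## 3. Comparison with a vector-valued potential

**Theorem 3.** *Let $(X^d,g)$, $d\ge2$, be compact and oriented with boundary. Let $Y$ be a 1-form, and let $F:X\to\mathbb R^d$ and $v:\partial X\to S^{d-1}$ be smooth. Suppose*
$$P(g,Y,F):=S(g,Y)+|F|^2-2\|dF\|_1>0\quad\text{on }X,$$
$$H(g,Y)+\langle F,v\rangle>\|dv\|_1\quad\text{on }\partial X.$$
*Then $\deg v=0$.*

For $F=0$ and $Y=0$ this is the compact case of [W, Theorem 2.1].

*Proof.* **Step 1: absorbing the boundary condition.** Extend $g,Y,F$ smoothly to the double $\tilde X$. Let $X_+$ be $X$ together with a thin exterior collar. Let $\varrho$ be the distance from $X$ on this collar, and extend $v$ constantly along normal geodesics. If the collar is thin enough, there is $c>0$ such that $P\ge2c$ on $X_+$ and
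$$\operatorname{div}_Yd\varrho+\langle F,v\rangle-\|dv\|_1\ge c\quad\text{on the collar}.$$

Fix a nondecreasing function $\phi(\varrho)$ that vanishes near $X$ and equals $2\sqrt d$ on $\partial X_+$. For $\Lambda\ge1$ set
$$F^\Lambda=F+\Lambda\phi v,\qquad Y^\Lambda=Y-\Lambda\phi\,d\varrho,$$
and extend these arbitrarily to $\tilde X$. Apply (2) and the triangle inequality for $\|\cdot\|_1$. The terms $\Lambda\phi'$ and $\Lambda^2\phi^2$ cancel, leaving
$$P(g,Y^\Lambda,F^\Lambda)\ge2c+2c\Lambda\phi\quad\text{on }X_+.\tag{9}$$
Also $\|dF^\Lambda\|\le C\Lambda$ on $X_+$, with $C$ independent of $\Lambda$.

**Step 2: constants.** Fix an odd diffeomorphism $\Gamma:(-1,1)\to\mathbb R$ with $\Gamma'\ge1$ such that $\Gamma(z)=z$ on $[0,\frac12]$, $\Gamma(z)>z$ for $z>\frac12$, and $\Gamma(z)=1/(1-z)$ near $1$. There is $C_1$ with
$$\Gamma'-1\le\frac{c}{4dC}+C_1(\Gamma^2-z^2).\tag{10}$$
Indeed, $\Gamma'-1$ is small near $[-\frac12,\frac12]$, the function $\Gamma^2-z^2$ is positive outside that interval, and $\Gamma'=\Gamma^2$ near $\pm1$.

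Fix $\Lambda\ge\max\{2CC_1,\ 4+4\max_{X_+}|F|\}$. Then fix $\delta\in(0,1]$ with $\delta(2\sqrt d\,\Lambda+1)\le c$.

**Step 3: stretching.** Let $\tau>0$. Starting from $(\tilde X,g,Y^\Lambda)$, apply Lemma 2 successively for $j=1,\dots,d$, with
$$\alpha=\tau^{-1}dF^\Lambda_j,\qquad\gamma(u)=\Lambda\,\Gamma(\tau u/\Lambda).$$
This produces functions $u_j$, vector fields $U_j$ and a final pair $(\hat g,\hat Y)$. Put $z_j=\tau u_j/\Lambda\in(-1,1)$ and $\hat F=F^\Lambda+\Lambda z$. Then $\hat g=g+\tau^{-2}\sum_j d\hat F_j^2$, so $\hat F$ is $\tau$-Lipschitz for $\hat g$.

We have $\sum_jU_j\otimes U_j=g^{-1}-\hat g^{-1}\le g^{-1}$. Thus the linear map $e_j\mapsto U_j$ has norm at most one, and
$$\sum_j dF_j^\Lambda(U_j)\le\|dF^\Lambda\|_{1,g}.$$
Summing (5) gives, on $X_+$,
$$S(\hat g,\hat Y)\ge P(g,Y^\Lambda,F^\Lambda)+\big(\Lambda^2|z|^2-|F^\Lambda|^2\big)+E,$$
$$E=\sum_j\Big[\Lambda^2\big(\Gamma(z_j)^2-z_j^2\big)-2C\Lambda\big(\Gamma'(z_j)-1\big)\Big].$$

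Consider a point of $\Omega=X_+\cap\{|\hat F|\le\delta\}$. The middle term is at least $-c$, by the choice of $\delta$. If all $|z_j|\le\frac12$, then $E=0$. Otherwise $\Lambda\phi\ge\Lambda/2-\delta-|F|\ge\Lambda/4$, and (10) gives $E\ge-c\Lambda/2\ge-2c\Lambda\phi$. In both cases (9) yields
$$S(\hat g,\hat Y)\ge c\quad\text{on }\Omega .$$

**Step 4: a wide band.** Suppose $\deg v\ne0$. On $\partial X_+$ we have $\langle\hat F,v\rangle\ge\sqrt d\,\Lambda-|F|>\delta$. So $\hat F|_{X_+}$ has degree $\deg v$ over the ball $B_\delta\subset\mathbb R^d$.

Fix an embedding $T^{d-1}\times[-2,2]\subset B_\delta$. By Sard's theorem, choose a sub-band containing $T^{d-1}\times[-1,1]$ whose boundary is transverse to $\hat F$. Its preimage in $X_+$ has a component $V\subset\Omega$ of nonzero degree. The $\hat g$-width of $V$ is at least $c'/\tau$, with $c'>0$ independent of $\tau$.

By Lemma 1, $S(\hat g,dw)\ge c$ on $V$ for some $w$. The metric $\hat g+e^{2w/N}g_{\rm flat}$ on $V\times T^N$ has scalar curvature $S(\hat g,dw)-|dw|^2/N$, which is at least $c/2$ for large $N$. The band inequality gives $c'/\tau\le2\pi\sqrt{2/c}$. This is false for small $\tau$. ∎

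## 4. Two auxiliary constructions

### The rounded cylinder

Suppose $M$ carries a metric $g_1$, a 1-form $Y$, and a smooth function $h_1\ge0$ vanishing near $K$. Suppose that, for some $c_1>0$,
$$h_1>c_1\quad\text{and}\quad H(g_1,Y)+h_1>c_1\qquad\text{on }\partial M.\tag{11}$$
These inequalities persist on the parallel hypersurfaces in a thin collar of $\partial M$. Let $\varrho$ be the outward normal coordinate on this collar.

For large $R$, give $M\times[0,R]$ the metric $G=g_1+dt^2$. Round its corners inside the collar by fixed small convex arcs in the $(\varrho,t)$-plane, and call the result $X$. We call the part of $\partial X$ over the collar the *side*. The rest consists of the *top* $t=R$ and the *bottom* $t=0$, where $H(G,Y)=0$.

On the side, $\nu=a\,\partial_\varrho+a'\partial_t$ with $0\le a\le1$. By convexity, $H(G,Y)$ is at least $a$ times the weighted mean curvature of the parallel hypersurface. Hence
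$$H(G,Y)+h_1>c_1\quad\text{on the side}.\tag{12}$$

Let $\chi(t)=\chi_0(t/R)$, where $\chi_0$ is a fixed nondecreasing function equal to $-1$ on $[0,\frac13]$ and to $1$ on $[\frac23,1]$, with one simple zero. Choose $e\in S^n$ so that $-e$ is a regular value of $f$, and put
$$\Phi=(1+\chi)f+(1-\chi)e,\qquad y=\Phi/|\Phi|.$$
The zeros of $\Phi$ are the points where $\chi=0$ and $f=-e$. They lie over $K$ and are nondegenerate, with the signs of $\det df$ up to one overall sign. Therefore
$$\deg(y|_{\partial X})=\pm\deg f.\tag{13}$$
We have $y=f$ on the top and $y=e$ on the bottom. Over $\operatorname{supp}h_1$, the map $y$ is smooth and $\|dy\|_1=O(1/R)$.

### A nonlinear eigenvalue problem

**Lemma 4.** *Let $X$ be compact and connected with boundary. Given smooth $B$, $k>0$, $V$ and $b$, there are $\eta\in C^\infty(X)$ and $\lambda\in\mathbb R$ with*
$$-\operatorname{div}_Bd\eta-k|d\eta|^2+V=\lambda,\qquad\partial_\nu\eta=b.$$

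*Proof.* Normalize $\int\eta=0$ and use the continuity method with data $(sV,sb)$, starting from $(\eta,\lambda)=(0,0)$. The linearization in $(\eta,\lambda)$ has index zero. It is injective by the strong maximum principle and Hopf's lemma.

Fix $\eta_0$ with $\partial_\nu\eta_0>|b|$. The maximum of $\eta-\eta_0$ and the minimum of $\eta+\eta_0$ are interior. Evaluating the equation at these points bounds $\lambda$.

Suppose $m_j=\max|d\eta_j|\to\infty$ along a sequence of solutions. Rescale the metric by $m_j^2$ about a maximum point and subtract constants. Elliptic estimates give a $C^2_{\rm loc}$ subsequential limit. It is a nonconstant solution of $\Delta\eta+k_0|d\eta|^2=0$, with $k_0>0$ constant, on Euclidean space or on a half-space with zero Neumann data. After reflection in the second case, $e^{k_0\eta}$ is a positive nonconstant entire harmonic function, which is impossible.

So the gradient is bounded, and elliptic estimates give closedness. ∎

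## 5. Proof of Theorem A

We prove the theorem under a more general neck condition.

**(N′)** *There is a smooth $s:[0,l]\to[0,\infty)$ with $s(0)>0$ such that the solution of*
$$2h'=s+\tfrac n{n-1}h^2,\qquad h(0)=0$$
*exists on $[0,l]$. With $\bar r=\min\{\operatorname{dist}(K,\cdot),l\}$, we have $\operatorname{scal}\ge s(\bar r)$ off $K$, $H\ge-h(l)$, and $\operatorname{dist}(K,\partial M)\ge l$.*

Condition (N) is the case $s=\sigma^2n(n-1)$, where $h(t)=(n-1)\sigma\tan(\sigma nt/2)$. Write $T=\|df\|_1$ and $q=\frac{n-1}nT^2$.

### Step 1: a weight and a potential on the neck

Since $M$ is connected and $\emptyset\neq K\ne M$, the set $K$ has a frontier point. At that point $q=0$ and $\operatorname{scal}\ge s(0)>0$. As $K$ is the closure of an open set, there is a smooth $\beta_0\ge0$, supported in $K$ and not identically zero, with $\operatorname{scal}\ge q+\beta_0$ on $K$.

Let $\epsilon>0$. Approximate $\bar r$ uniformly by a smooth $r:M\to[0,l]$ with $|dr|\le1$ that vanishes near $K$ and is positive on $\partial M$. We can arrange that $\operatorname{scal}\ge s(r)-\epsilon$ off $K$ and $H+h(r)\ge-\epsilon$ on $\partial M$. Choose a smooth $\zeta:M\to[0,1]$ with $\zeta=0$ on $K$ and $\zeta=1$ on $\operatorname{supp}r$. Put
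$$\psi=\int_0^r\frac{h}{n-1},\qquad g_1=e^{2\psi}g,\qquad Y_1=-(n-1)d\psi,\qquad h_1=e^{-\psi}h(r),$$
$$\xi=e^\psi dr,\qquad A=e^{-2\psi}\Big(h'-\frac{h^2}{n-1}\Big)(r)=e^{-2\psi}\Big(\frac s2+\frac{n-2}{2(n-1)}h^2\Big)(r).$$
From now on norms refer to $g_1$, which equals $g$ near $K$. We have
$$|\xi|\le1,\qquad dh_1=A\xi,\qquad Y_1=-h_1\xi,\qquad A>0,\qquad h_1^2\le4A.$$

For every covector $p$ on $M\times\mathbb R$,
$$2|dh_1-h_1p|\le2\zeta A+2\langle Y_1,p\rangle+4\zeta|p|^2.\tag{14}$$
On $\operatorname{supp}r$ this follows from $2|x|\le A+|x|^2/A$. Elsewhere the left side and $Y_1$ vanish.

By (4),
$$V_0:=S(g_1,Y_1)+h_1^2-2\zeta A\ \ge\ e^{-2\psi}\big(\operatorname{scal}_g-\zeta s(r)\big)\ \ge\ q+\beta_0-\epsilon,$$
and $H(g_1,Y_1)+h_1\ge-\epsilon$ on $\partial M$.

To make these inequalities strict, let $\varphi>0$ be the first eigenfunction of
$$-4\operatorname{div}_{Y_1}d\varphi+\beta_0\varphi=\lambda_0\varphi,\qquad\partial_\nu\varphi=\epsilon\varphi .$$
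This problem is self-adjoint for the weight $e^{-(n-1)\psi}$, and $\psi$ is bounded independently of $\epsilon$. By the Poincaré and trace inequalities, $\lambda_0$ has a positive lower bound as $\epsilon\to0$.

Fix $\epsilon<\lambda_0$. Set $Y=Y_1+2\,d\log\varphi$, which is exact. By (2), condition (11) holds for some $c_1>0$, and
$$V:=S(g_1,Y)+h_1^2-2\zeta A=V_0+\lambda_0-\beta_0>q\quad\text{on }M.$$

Put $k=n(n-1)-4\zeta\ge2$. Since $\zeta T=0$, we have $q=(n-1)^2T^2/k$. So we can fix a smooth $\tilde T>T$ and $c_2>0$ with
$$V-(n-1)^2\tilde T^2/k\ge c_2\quad\text{on }M.\tag{15}$$
All these choices are independent of $R$.

### Step 2: a conformal change of the cylinder

Let $(X,G)$ be the rounded cylinder of §4. The form $B=\big((n-1)Y+Y_1\big)/n$ equals $d\mu$ for a function $\mu$ on $M$. By Lemma 4, solve
$$-2n\operatorname{div}_Bd\eta-\big(n(n-1)+4\zeta\big)|d\eta|^2+V=\lambda,\qquad n\,\partial_\nu\eta=b:=\tilde T\chi\,dt(\nu).\tag{16}$$
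Note that $b\ge0$, and $b=\tilde T$ on the top and bottom.

Multiply (16) by $\rho=e^{(n-1)\eta}$ and integrate with the weight $e^\mu$:
$$\lambda\int_X\rho=\int_X\big(k|d\eta|^2+V\big)\rho-2\int_{\partial X}b\rho .$$
Since $\tilde T$ and $\mu$ do not depend on $t$, the divergence theorem gives
$$\int_{\partial X}b\rho=\int_X\tilde T\big(\chi'+(n-1)\chi\,\partial_t\eta\big)\rho .$$
Now $k(\partial_t\eta)^2-2(n-1)\tilde T|\partial_t\eta|\ge-(n-1)^2\tilde T^2/k$. Thus (15) implies
$$\lambda\ge c_2-O(1/R).$$

### Step 3: applying Theorem 3

Take the metric $G'=e^{2\eta}G$, the 1-form $Y$, the potential $F=e^{-\eta}h_1y$, and $v=y|_{\partial X}$. Then
$$e^{2\eta}\|dF\|_{1,G'}\le|dh_1-h_1d\eta|_G+O(1/R),$$
with an error independent of $\eta$. Combine (3) for $d=n+1$, (14) for $p=d\eta$, and (16). This gives
$$e^{2\eta}P(G',Y,F)\ge\lambda-O(1/R)\ge c_2-O(1/R).$$

On the boundary,
$$e^\eta\big(H(G',Y)+\langle F,v\rangle-\|dv\|_{1,G'}\big)=H(G,Y)+b+h_1-\|dv\|_{1,G}.$$
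The right side is at least $\tilde T-T>0$ on the top and at least $\tilde T>0$ on the bottom. On the side it is at least $c_1-O(1/R)$, by (12).

For large $R$, Theorem 3 and (13) give $\deg f=0$. ∎

The general condition (N′) also gives a non-spin version of the noncompact Llarull theorem of Zhang and Li–Su–Wang–Zhang (see [S, §1]).

**Corollary 5.** *Let $M^n$, $n\ge3$, be complete, noncompact, connected and oriented, without boundary. Let $f:M\to S^n$ be locally constant outside a compact set, with $\deg f\neq0$ and $\|df\|_1\le n$. If $\operatorname{scal}\ge n(n-1)$ on $K$, then $\inf\operatorname{scal}<0$.*

*Proof.* Suppose $\operatorname{scal}\ge0$. Choose $\delta\le1$ such that $\operatorname{scal}\ge1$ within distance $\delta$ of $K$. Take $0\le s\le1$ supported in $[0,\delta]$ with $s(0)>0$. Then $h$ blows up at a finite time $l_*>\delta$. Choose a compact connected smooth domain containing the $l_*$-neighbourhood of $K$. It satisfies (N′) for $l$ close to $l_*$, so $\deg f=0$, a contradiction. ∎

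## 6. Proof of Theorem B

Here we apply Lemma 2 to forms $\alpha$ that are not closed. The norm of a matrix-valued form is the supremum of the operator norms of its values on orthonormal vectors. In this section $C$ denotes constants depending only on $n$.

**Lemma 6.** *Let $(X^n,g)$ be closed, let $Y$ be a 1-form, and let $\theta>0$. Let $a$ be an $\mathfrak{so}(n+1)$-valued 1-form with $|a|\le2\theta$ and $|da+a\wedge a|\le\theta^2$. Then there are $\hat g\ge g$, $\hat Y$ and $\phi:X\to\mathfrak{so}(n+1)$ with*
$$S(\hat g,\hat Y)\ge S(g,Y)-C\theta^2,\qquad|d\phi|_{\hat g}\le3\theta,\qquad|e^{-\phi}ae^\phi+e^{-\phi}de^\phi|_{\hat g}\le\theta .$$

*Proof.* Let $a^1,\dots,a^J$ be the entries of $a$ above the diagonal, and put $\kappa=1/(15J)$. Apply Lemma 2 successively with
$$\alpha=\frac{a^j}{\kappa\theta},\qquad\gamma(u)=\frac{4\theta}\kappa\tan(\theta u).$$
We have $|da|\le9\theta^2$, and the metrics only increase. So at every stage $|\alpha|\le2/\kappa$ and $|d\alpha|\le C\theta$. Also $\gamma^2-2\gamma'|\alpha|\ge-16\theta^2/\kappa^2$. Thus (5) gives the first inequality.

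Let $\phi$ be the skew matrix with entries $\phi^j=\kappa\theta u_j$. Then $|\phi^j|\le2\kappa$ and $|a^j+d\phi^j|_{\hat g}\le\kappa\theta$. Hence
$$|\phi|\le2J\kappa,\qquad|a+d\phi|_{\hat g}\le J\kappa\theta,\qquad|d\phi|_{\hat g}\le3\theta.$$
Using $e^{-\phi}de^\phi=\int_0^1e^{-t\phi}(d\phi)e^{t\phi}dt$, we obtain
$$|e^{-\phi}ae^\phi+e^{-\phi}de^\phi|\le|a+d\phi|+|\phi|\,(2|a|+|d\phi|)\le15J\kappa\theta=\theta.\qquad∎$$

Put $L=\sup\|df\|$ and $\theta=\sup\|\Lambda^2df\|^{1/2}\le L$. We may assume $\theta>0$, since otherwise $\deg f=0$. The hypothesis gives $\theta^2\le L\theta\le\sqrt\varepsilon$.

### Step 1: the neck

Choose $h_*$ with $\pi/n+2/h_*<l$. Choose a smooth function $b$ on $[0,\infty)$ with $0\le b(h)\le h/(n-1)$, equal to $h/(n-1)$ for $h\le h_*$ and to $0$ for large $h$. Solve
$$2\big(h'-h\,b(h)\big)=n(n-1)+h^2-(n-1)b(h)^2,\qquad h(0)=0.$$
While $h\le h_*$, the solution is $(n-1)\tan(nt/2)$. We always have $2h'\ge h^2$. So $h$ blows up at a time $l_*\le\pi/n+2/h_*<l$.

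Let $\lambda=\frac12(1+l_*/l)<1$. Choose a smooth $r\ge0$ with $|dr|\le\lambda$ that vanishes near $K$, exceeds $l_*$ on $\partial M$, and has $l_*$ as a regular value. If $\partial M=\emptyset$, take $r=0$.

Set $\psi=\int_0^{\min(r,l_*)}b(h(t))\,dt$. This function is smooth and bounded in terms of $n$ and $l$. Put $g_1=e^{2\psi}g$ and $Y_1=-(n-1)d\psi$, and put $h_1=e^{-\psi}h(r)$ on $\{r<l_*\}$. On that set, (4) gives
$$S(g_1,Y_1)+h_1^2-2|dh_1|_{g_1}\ge(1-\lambda)e^{-2\psi}\big(n(n-1)+h^2-(n-1)b^2\big)\ge c\,(1+h_1^2),\tag{17}$$
with $c=c(n,l)>0$. Extend $g_1$ and $Y_1$ smoothly to the double $\tilde M$, or put $\tilde M=M$ if $M$ is closed.

### Step 2: gauge fixing

Regard $f$ as a unit column vector and put $\omega=f\,df^{\mathsf T}-df\,f^{\mathsf T}$. This form vanishes off $K$, so it extends by zero to $\tilde M$. It satisfies $(d+\omega)f=0$ and $|\omega|\le L$.

The curvature of $d+s\omega$ is $(2s-s^2)\,df\wedge df^{\mathsf T}$. For $s\in[0,1]$ it has norm at most $\theta^2$. These bounds persist for any larger metric.

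Let $m=\lceil L/\theta\rceil\le2L/\theta$. We construct maps $Q_j:\tilde M\to SO(n+1)$ and increasing metrics such that
$$a_j:=Q_j^{-1}\tfrac jm\,\omega\,Q_j+Q_j^{-1}dQ_j$$
has norm at most $\theta$. Start with $Q_0=1$ and $(g_1,Y_1)$.

Given $Q_j$, the form $a_j+\frac1mQ_j^{-1}\omega Q_j$ has norm at most $2\theta$. Its curvature is conjugate to that of $d+\frac{j+1}m\omega$. Apply Lemma 6 to it and put $Q_{j+1}=Q_je^{\phi_j}$.

After $m$ steps we have $\hat g\ge g_1$, $\hat Y$ and $Q=Q_m$. Since $d(Q^{-1}f)=-a_mQ^{-1}f$,
$$S(\hat g,\hat Y)\ge S(g_1,Y_1)-CL\theta,\qquad\|d(Q^{-1}f)\|_{\hat g}\le\theta.\tag{18}$$

Off $K$ we have $\omega=0$, so $|dQ_j|_{\hat g}\le\theta$ there. Concatenate the paths $Q_je^{t\phi_j}$ and reparametrize. This gives a smooth homotopy $\mathcal Q_s$, $s\in[-1,1]$, from $1$ to $Q$, with $|d\mathcal Q_s|_{\hat g}\le4\theta$ off $K$ for each $s$.

### Step 3: applying Theorem 3

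The level sets of $r$ near $l_*$ have bounded weighted mean curvature for $(\hat g,\hat Y)$, whereas $h_1\to\infty$ there. So for $l'$ slightly less than $l_*$, the domain $M'=\{r\le l'\}$ satisfies (11) for $(\hat g,\hat Y)$ with $c_1=1$. It contains $K$, so $f|_{M'}$ has degree $\deg f$. Neither the cylinder construction nor Theorem 3 requires connectedness.

On the rounded cylinder $X$ over $M'$ take
$$G=\hat g+dt^2,\qquad Y=\hat Y+2n\theta\chi\,dt,\qquad\tilde y=\mathcal Q_{\chi(t)}^{-1}\,y,\qquad F=h_1\tilde y,\qquad v=\tilde y|_{\partial X}.$$
Multiplying $\Phi$ by an $SO(n+1)$-valued map does not change the signs of its zeros. Hence $\deg v=\pm\deg f$.

Over $\operatorname{supp}h_1$ we have $\|d\tilde y\|_1\le C\theta+O(1/R)$. By (2), (17) and (18),
$$P(G,Y,F)\ge c(1+h_1^2)-C\big(L\theta+\theta^2+\theta h_1\big)-O(1/R).$$

On the top, $v=Q^{-1}f$, and on the bottom, $v=e$. On both, $H(G,Y)=2n\theta>\|dv\|_1$ and $\langle F,v\rangle\ge0$. On the side, (12) and $\chi\,dt(\nu)\ge0$ give
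$$H(G,Y)+\langle F,v\rangle-\|dv\|_1\ge1-C\theta-O(1/R).$$

Choose $\varepsilon$ small in terms of $n$ and $l$, and then choose $R$ large. Theorem 3 gives $\deg f=0$.

### Optimality

Let $s$ be a smooth even function, and let $h$ solve $2h'=s+\frac n{n-1}h^2$ with $h(0)=0$. Where $h$ exists, the metrics
$$g_k=dt^2+k^2\exp\Big(-\frac2{n-1}\int_0^th\Big)g_{\rm flat}\quad\text{on }T^{n-1}\times[-l',l']$$
have scalar curvature $s(t)$. This is the construction of [G1] and [CZ, Proposition 5.2].

Fix a degree-one map $f$ that is constant outside a ball in $T^{n-1}\times(-\delta,\delta)$. As $k\to\infty$, $\|df\|$ stays bounded and $\|\Lambda^2df\|=O(1/k)$. The neck has length at least $l'-\delta$.

For $s=n(n-1)$, any $l'<\pi/n$ is allowed. So no $\varepsilon$ works for $l<\pi/n$. This completes the proof of Theorem B. ∎

**Remark.** Shi [S, §1] leaves open whether the length $\pi/(\sigma n)$ in the spin theorem is optimal for $0<\sigma<1$. It is. In the example above, take $s=n(n-1)$ for $|t|\le\delta$, $s=\sigma^2n(n-1)$ for $|t|\ge2\delta$, and $s$ between these values elsewhere. As $\delta\to0$, the blow-up time of $h$ tends to $\pi/(\sigma n)$. For large $k$ the map $f$ is area-decreasing.

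## References

- [BZ] Bi and Zhu, *Positive scalar curvature obstructions via singular dimension descent*, arXiv:2606.20528.
- [C] S. Cecchini, *A long neck principle for Riemannian spin manifolds with positive scalar curvature*, GAFA 30 (2020).
- [CZ] S. Cecchini and R. Zeidler, *Scalar and mean curvature comparison via the Dirac operator*, Geom. Topol. 28 (2024), 1167–1212.
- [F] *Positive scalar curvature on foliations: long neck problem*, arXiv:2610.10344.
- [G1] M. Gromov, *Metric inequalities with scalar curvature*, GAFA 28 (2018); arXiv:1710.04655.
- [G2] M. Gromov, *Four lectures on scalar curvature*, in *Perspectives in Scalar Curvature*, 2023.
- [L] D. Liu, arXiv:2303.15333 and arXiv:2307.07278.
- [N] *A note on the cube inequality*, arXiv:2610.28390.
- [O] OpenAI, *Positive scalar curvature and uniform codimension-two width*, 2026.
- [S] P. Shi, *The odd-dimensional long neck problem via spectral flow*, arXiv:2410.09809.
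- [SY1] R. Schoen and S.-T. Yau, *Proof of the positive mass theorem II*, Comm. Math. Phys. 79 (1981).
- [SY2] R. Schoen and S.-T. Yau, *Positive scalar curvature and minimal hypersurface singularities*, arXiv:1704.05490.
- [U] *Uniform positive scalar curvature from supercritical quadratic decay*, arXiv:2610.05933.
- [Uh] K. Uhlenbeck, *Connections with $L^p$ bounds on curvature*, Comm. Math. Phys. 83 (1982).
- [W] G. Wang, J. Wang, Z. Xie and B. Zhu, *Scalar-mean rigidity theorem and Llarull's theorem for nonspin manifolds*, arXiv:2609.15907.
- [WXY] J. Wang, Z. Xie and G. Yu, *A proof of Gromov's cube inequality on scalar curvature*, J. Differential Geom. (2024).
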